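\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\jn}{J^{\mathrm{neum}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Large deviations for the Kawasaki process: a short proof]
{Boundary driven Kawasaki process with long range interaction: a short proof of the dynamical large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice gas with Kac interaction evolves by Kawasaki dynamics on an interval placed between two reservoirs. We give a short, self-contained proof of the dynamical large deviation principle of Mourragui and Orlandi for this system, for every $\beta\ge0$ and every initial profile. The lower bound is obtained by tilting the dynamics with a field that reacts to the local density, so that no approximation by smooth paths is needed. A single exponential estimate takes the place of the block estimates and the energy estimate. The hydrodynamic and hydrostatic limits follow along the way, and the finite energy condition in the rate function turns out to be redundant.
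\end{abstract}

\maketitle

\section{Introduction}

Lattice gases coupled to reservoirs are among the simplest systems that stay out of equilibrium. Their macroscopic fluctuations are described by a large deviation principle for the trajectory of the empirical density. For the symmetric exclusion process this principle is due to Kipnis, Olla and Varadhan \cite{KOV} on the torus, and to Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{BDGJL} in the presence of reservoirs.

We consider the model of Mourragui and Orlandi \cite{MO}. Particles on $\{-N,\dots,N\}$ jump to empty neighbouring sites, at rates determined by a Kac potential and an inverse temperature $\beta$, as in \cite{GL}. At the two ends they are created and removed so as to impose the densities $\rho_\pm$. The main theorem of \cite{MO} is the dynamical large deviation principle in the diffusive scaling. That paper also obtains the hydrodynamic limit and, for small $\beta$, the hydrostatic limit. We prove all three statements, without using any result of \cite{MO} or any large deviation theorem for another particle system.

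The hard part has been the lower bound. A smooth deterministic tilt of the rates reaches only regular paths. One must then show that every path of finite cost is a limit of regular paths, with convergence of the costs. The rate function is not convex, and the mobility $\sigma(\rho)=2\rho(1-\rho)$ vanishes at $0$ and $1$. The approximation was carried out without convexity in \cite{QRV,BLM}, and was simplified by Farfan, Landim and Mourragui \cite{FLM}, who smooth the external field instead of the path. In \cite{MO} it goes through three successive classes of paths, a compactness theorem in $L^2$, and uniqueness for the controlled nonlocal equation. Approximations of this type also underlie the extension \cite{M} to currents and higher dimensions, and later work such as \cite{FGLN}. Fehrman and Gess \cite{FG}, see also \cite{FGH}, obtain the approximation for zero range processes from a well-posedness theory for the equation with $L^2$ controls.

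Here this step is not needed. A path $\pi$ of finite cost is produced by an additional current $\sqrt{\sigma(\pi)}\,h$, with $h\in L^2$, at the price $\frac12\|h\|^2$. We apply to the particles, roughly, the field
\[
\frac{h}{\sqrt{\sigma(\text{local density of the particles})+\kappa}}\;,
\]
where $\kappa>0$ is small. Its price is at most about $\frac12\|h\|^2$ \emph{whatever path the system follows}. It remains only to see that the system stays close to $\pi$, and this is a short $L^1$ estimate (Lemma \ref{stab}). The tilted process is again a lattice gas in a weak mean field, like the original one. Hence the upper bound, proved for all such fields at once, already provides the law of large numbers needed for the tilt.

The upper bound becomes shorter too. We record the microscopic mobility as a second variable, which makes the exponent of the usual martingale a continuous functional. One inequality (Lemma \ref{basic}) then identifies this variable and bounds the energy. There is no one block or two blocks estimate, no replacement lemma at the boundary and no minimax argument. Compactness of the level sets comes from exponential tightness. The proof does exploit the linearity of the diffusion term and the form of the mobility, and we make no claim about other lattice gases.

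Several ingredients are borrowed. Exponential martingales, the Feynman--Kac bound and the change of measure by relative entropy are the tools of \cite{KOV,KL}. Lemma \ref{basic} is the integration by parts behind the energy estimate of \cite[Lemma 3.3]{BLM}, with coefficients allowed to depend on the configuration. Replacement by telescoping sums is known; see for instance \cite{JM,GNS}. The local decay rate of Subsection \ref{sslocal} is a standard device \cite[Section 4.1]{DZ}. Lemma \ref{stab} is a quantitative form of the $L^1$ uniqueness for square root mobilities proved by Dirr, Fehrman and Gess \cite{DFG}, and its test function is of Yamada--Watanabe type \cite{YW}. Random controls are used in the weak convergence approach to hydrodynamic large deviations \cite{BBP}. Hydrostatics is deduced from attractivity of the stationary profile, as in \cite{FLM,MO}. Our contribution is the density dependent tilt as a substitute for the approximation of paths, of which we know no earlier use, and the arrangement of the proof around it.

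Section \ref{sec2} describes the model and states the results. Section \ref{sec3} contains the estimates on the particle system. The hydrodynamic and hydrostatic limits are proved in Section \ref{sec4}, and the large deviations in Section \ref{sec5}. The Appendix, which is independent of Sections \ref{sec3}--\ref{sec5}, contains three lemmas on the heat equation.

\section{Notation and Results}\label{sec2}

Fix $\beta\ge0$, $\rho_\pm\in(0,1)$ and $T>0$. Let $\Lambda=(-1,1)$, $\Lambda_N=\{-N,\dots,N\}$ and $\mc S_N=\{0,1\}^{\Lambda_N}$. We write $\theta$ for the affine function with $\theta(\pm1)=\rho_\pm$.

\subsection{The interaction}
Let $J(u,v)=J(0,v-u)$ be a smooth symmetric probability kernel on $\R$ of range one. For $u,v\in[-1,1]$ and $\eta\in\mc S_N$ put
\begin{gather*}
\jn(u,v)=J(u,v)+J(u,2-v)+J(u,-2-v),\\
H_N(\eta)=-\frac1{2N}\sum_{x,y\in\Lambda_N}\jn\Big(\frac xN,\frac yN\Big)\eta(x)\eta(y).
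\end{gather*}
We use only that $\jn$ is smooth and symmetric. Fix $B>0$ with $|\partial_u\jn|\le B$.

\subsection{The dynamics}
Let $\eta^{x,x+1}$ be $\eta$ with the values at $x$ and $x+1$ exchanged, and let $\eta^x$ be $\eta$ with the value at $x$ flipped. The process has generator $N^2\mc L_N$, where
\begin{equation}\label{gen}
\mc L_Nf(\eta)=\sum_{x=-N}^{N-1}c_x\,[f(\eta^{x,x+1})-f(\eta)]
+\sum_\pm c_\pm\,[f(\eta^{\pm N})-f(\eta)],
\end{equation}
with the rates
\begin{equation}\label{rates}
\begin{aligned}
c_x&=\exp\big\{-\tfrac\beta2[H_N(\eta^{x,x+1})-H_N(\eta)]\big\},\\
c_\pm&=\rho_\pm(1-\eta(\pm N))+(1-\rho_\pm)\eta(\pm N).
\end{aligned}
\end{equation}
Each bond is counted once; this is the normalization to which the equation and the rate function of \cite{MO} correspond. We denote by $\Pb^{\beta,N}_{\mu_N}$ the law of the process with initial distribution $\mu_N$, and by $\mu_N^{stat}$ its unique invariant measure.

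Let $\mc M=\{m\in L^\infty(\Lambda):0\le m\le1\}$ with the topology of weak convergence. It is compact and metrizable, and its topology is also the weak topology of $L^2(\Lambda)$. The empirical density is
\[
\pi^N(\eta)=\sum_{|x|<N}\eta(x)\,\mathbf 1_{[\frac xN-\frac1{2N},\,\frac xN+\frac1{2N})}\in\mc M .
\]
Configurations $\eta^N$ are \emph{associated} to $\gamma\in\mc M$ if $\pi^N(\eta^N)\to\gamma$. The trajectory $\pi^N_t=\pi^N(\eta_t)$ is a random element of the Skorohod space $\mc D=D([0,T],\mc M)$, with law $Q^{\beta,N}_{\mu_N}$.

\subsection{Functional spaces}
Let $\Omega=(0,T)\times\Lambda$. We write $\<\cdot,\cdot\>$ for the inner product of $L^2(\Lambda)$ and $\|\cdot\|_p$ for the norm of $L^p(\Lambda)$. The inner product and norm of $L^2(\Omega)$ are $\lla\cdot,\cdot\rra$ and $\|\cdot\|$. The space $C_0^{1,2}$ consists of the functions $G_t(u)$ on $[0,T]\times[-1,1]$ with one continuous derivative in $t$, two in $u$, and $G_t(\pm1)=0$. The space $C_c^\infty$ consists of the smooth functions with compact support in $[0,T]\times\Lambda$.

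For $\pi\in\mc D$, $\gamma\in\mc M$ and $G\in C_0^{1,2}$ let
\begin{align*}
\ell_G(\pi,\gamma)={}&\<\pi_T,G_T\>-\<\gamma,G_0\>-\lla\pi,\partial_tG+\Delta G\rra\\
&+\int_0^T\{\rho_+\nabla G_t(1)-\rho_-\nabla G_t(-1)\}\,dt .
\end{align*}
Given $w\in L^2(\Omega)$, we say that $\pi$ is \emph{driven by $w$ from $\gamma$} if
\begin{equation}\label{driven}
\ell_G(\pi,\gamma)=\lla w,\nabla G\rra\qquad\text{for all }G\in C^{1,2}_0 .
\end{equation}
This is the weak form of $\partial_t\pi=\Delta\pi-\nabla w$, $\pi_t(\pm1)=\rho_\pm$, $\pi_0=\gamma$.

\subsection{Results}
Put $\sigma(r)=2r(1-r)$ and
\[
b(u,m)=\frac\beta2\int_\Lambda\partial_u\jn(u,v)\,m(v)\,dv,\qquad b[\pi](t,u)=b(u,\pi_t).
\]
Let $\ell^\beta_G(\pi,\gamma)=\ell_G(\pi,\gamma)-\lla\sigma(\pi)b[\pi],\nabla G\rra$. A \emph{weak solution} of
\begin{equation}\label{hyd}
\partial_t\rho=\Delta\rho-\beta\nabla\{\rho(1-\rho)\nabla(\jn\star\rho)\},\qquad
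\rho_t(\pm1)=\rho_\pm,\qquad\rho_0=\gamma,
\end{equation}
is a path $\rho\in\mc D\cap L^2(0,T;H^1(\Lambda))$ with $\ell_G^\beta(\rho,\gamma)=0$ for all $G\in C_0^{1,2}$. A \emph{stationary solution} is an element of $\mc M$ which, as a constant path, is a weak solution started from itself.

\begin{theorem}\label{th-hd}
For arbitrary initial laws $\mu_N$, the sequence $Q^{\beta,N}_{\mu_N}$ is tight, and its limit points are concentrated on paths $\rho$ that solve \eqref{hyd} weakly with datum $\rho_0$. If $\pi^N\to\gamma\in\mc M$ in $\mu_N$-probability, then $Q^{\beta,N}_{\mu_N}$ converges to the Dirac mass at the unique weak solution of \eqref{hyd}.
\end{theorem}

\begin{theorem}\label{th-hs}
If $\beta<\beta_0:=1/(3B)$, there is exactly one stationary solution $\bar\rho$, and $\pi^N\to\bar\rho$ in $\mu_N^{stat}$-probability.
\end{theorem}

The functionals of \cite{MO} are
\begin{align*}
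\hat I_T^\beta(\pi|\gamma)&=\sup_{G\in C_0^{1,2}}\Big\{\ell^\beta_G(\pi,\gamma)-\tfrac12\lla\sigma(\pi),(\nabla G)^2\rra\Big\},\\
\mc Q(\pi)&=\sup_{G\in C_c^\infty}\Big\{\lla\pi,\nabla G\rra-\tfrac12\lla\sigma(\pi),G^2\rra\Big\}.
\end{align*}
The rate function $I_T^\beta(\pi|\gamma)$ equals $\hat I^\beta_T(\pi|\gamma)$ if $\mc Q(\pi)<\infty$, and $+\infty$ otherwise. Since $\sigma\le1/2$, a path with $\mc Q(\pi)<\infty$ has a weak derivative $\nabla\pi\in L^2(\Omega)$, and
\begin{equation}\label{H1}
\|\nabla\pi\|^2\le\mc Q(\pi).
\end{equation}
The main theorem is the following.

\begin{theorem}\label{th-ld}
Let $\beta\ge0$, $\gamma\in\mc M$, and let $\eta^N$ be associated to $\gamma$. For every closed $\mc C\subset\mc D$ and every open $\mc O\subset\mc D$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log Q^{\beta,N}_{\eta^N}(\mc C)&\le-\inf_{\pi\in\mc C}I_T^\beta(\pi|\gamma),\\
\liminf_{N\to\infty}\frac1N\log Q^{\beta,N}_{\eta^N}(\mc O)&\ge-\inf_{\pi\in\mc O}I_T^\beta(\pi|\gamma).
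\end{align*}
The function $I_T^\beta(\cdot|\gamma)$ is lower semicontinuous and has compact level sets. Moreover $I^\beta_T(\cdot|\gamma)=\hat I_T^\beta(\cdot|\gamma)$.
\end{theorem}

\section{Basic estimates}\label{sec3}

Throughout, $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$, uniformly in time, site and configuration. Let $d_x=\eta(x)-\eta(x+1)$.

\subsection{Mean field dynamics}
A \emph{field} is a continuous function $E:[0,T]\times[-1,1]\times\mc M\to\R$. It is bounded and uniformly continuous. We write $E[\pi](t,u)=E(t,u,\pi_t)$. A \emph{dynamics with field $E$} has generator $N^2\mc L_N$ as in \eqref{gen}, with the same $c_\pm$, and with positive exchange rates, continuous in $t$, such that
\begin{equation}\label{field}
c_x(t,\eta)=1+\frac{d_x}N\Big\{E\Big(t,\frac xN,\pi^N(\eta)\Big)+o(1)\Big\}.
\end{equation}
Every field has such a dynamics: take $c_x=\exp\{d_xE(t,x/N,\pi^N(\eta))/N\}$.

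The Kawasaki process is a dynamics with field $b$. Indeed, an exchange adds $d_x$ to $\eta(x+1)$ and subtracts it from $\eta(x)$. As $H_N$ is a symmetric quadratic form,
\[
H_N(\eta^{x,x+1})-H_N(\eta)=-\frac{d_x}{N^2}\sum_{y\in\Lambda_N}\partial_u\jn\Big(\frac xN,\frac yN\Big)\eta(y)+d_x\,O(N^{-2}),
\]
and \eqref{rates} gives \eqref{field} with $E=b$.

In the rest of this section we fix a dynamics with field $E$ and arbitrary initial laws, and we write $\Pb$, $\Es$ for its law and expectation.

Along with the density we record the \emph{empirical mobility}
\[
s^N_t=\sum_{x=-N}^{N-1}d_x(\eta_t)^2\,\mathbf 1_{[\frac xN,\frac{x+1}N)} .
\]
It belongs to $\mc W=\{s\in L^2(\Omega):0\le s\le1\}$, which is compact and metrizable in the weak topology. Put $\mc X=\mc D\times\mc W$ and $X^N=(\pi^N,s^N)$.

If $\pi^n\to\pi$ in $\mc D$, then $\pi^n_t\to\pi_t$ for $t=0$, for $t=T$ and for almost every $t$. Hence $\pi^n\to\pi$ weakly in $L^2(\Omega)$, and $F[\pi^n]\to F[\pi]$ strongly for every field $F$. It follows that
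\begin{equation}\label{cont}
\ell_G(\pi,\pi_0),\quad\lla s,F[\pi]\rra,\quad\lla\pi,F[\pi]\rra
\qquad\text{are continuous in }(\pi,s)\in\mc X .
\end{equation}

For $0<\ve<1$ and $m\in\mc M$, extended by zero outside $\Lambda$, let
\[
m^\ve(u)=\frac1\ve\int_u^{u+\ve}m(v)\,dv .
\]
This is a field with values in $[0,1]$. For $\pi\in\mc D$ we have $\pi^\ve\to\pi$ in $L^2(\Omega)$ as $\ve\to0$. If $\nabla\pi\in L^2(\Omega)$, then $|\pi_t^\ve(u)-\pi_t(u)|\le\sqrt\ve\,\|\nabla\pi_t\|_2$ for $u\le1-\ve$, so that
\begin{equation}\label{moll}
\|\pi^\ve-\pi\|^2\le\ve\,(2\|\nabla\pi\|^2+T).
\end{equation}

\subsection{Exponential martingales}

\begin{lemma}\label{mart}
For $G\in C^{1,2}_0$ there is a positive martingale $M_t$ with $M_0=1$ and
\begin{align*}
\frac1N\log M_t={}&\<\pi^N_t,G_t\>-\<\pi^N_0,G_0\>-\int_0^t\<\pi^N_r,\partial_rG_r+\Delta G_r\>\,dr\\
&+\int_0^t\{\rho_+\nabla G_r(1)-\rho_-\nabla G_r(-1)\}\,dr\\
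&-\int_0^t\big\<s^N_r,E[\pi^N]_r\nabla G_r+\tfrac12(\nabla G_r)^2\big\>\,dr+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $g_x=G_t(x/(N+1))$ for $|x|\le N+1$, so that $g_{\pm(N+1)}=0$. Put $D_x=g_{x+1}-g_x=O(1/N)$ and $f_t(\eta)=\sum_{x\in\Lambda_N}g_x\eta(x)$. We take the usual exponential martingale
\[
M_t=\exp\Big\{f_t(\eta_t)-f_0(\eta_0)-\int_0^t\big(\partial_rf_r+N^2e^{-f_r}\mc L_Ne^{f_r}\big)(\eta_r)\,dr\Big\}.
\]
We have $f_t=N\<\pi^N,G_t\>+o(N)$, and likewise for $\partial_tf_t$. An exchange at $x$ changes $f$ by $d_xD_x$. A flip at $\pm N$ changes it by $(1-2\eta(\pm N))g_{\pm N}=O(1/N)$, and $c_\pm(1-2\eta(\pm N))=\rho_\pm-\eta(\pm N)$. Taylor's formula gives
\begin{align*}
N^2e^{-f}\mc L_Ne^f={}&N^2\Big\{\sum_{x=-N}^{N-1}d_xD_x+\sum_\pm(\rho_\pm-\eta(\pm N))g_{\pm N}\Big\}\\
&+N^2\sum_{x=-N}^{N-1}\Big\{(c_x-1)d_xD_x+\tfrac12d_x^2D_x^2\Big\}+O(1).
\end{align*}
By \eqref{field}, the second line is $N\<s^N,E[\pi^N]\nabla G+\frac12(\nabla G)^2\>+o(N)$. Since $g_N=-D_N$ and $g_{-N}=D_{-N-1}$, the first line equals
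\begin{align*}
&N^2\Big\{\sum_{x\in\Lambda_N}\eta(x)(D_x-D_{x-1})-\rho_+D_N+\rho_-D_{-N-1}\Big\}\\
&\qquad=N\big\{\<\pi^N,\Delta G\>-\rho_+\nabla G(1)+\rho_-\nabla G(-1)\big\}+o(N).\qedhere
\end{align*}
\end{proof}

The reservoir densities appear here directly because $g$ vanishes one site beyond each end of $\Lambda_N$.

\begin{lemma}\label{tight}
For every $L>0$ there is a compact set $\mc K_L\subset\mc X$ such that $\Pb[X^N\notin\mc K_L]\le2e^{-NL}$ for all $N$.
\end{lemma}

\begin{proof}
As $\mc W$ is compact, only $\pi^N$ matters. Let $G\in C_c^\infty(\Lambda)$, $a>0$ and $0<\delta<1$. Apply Lemma \ref{mart} to $\pm\delta^{-1/2}G$. The integrands there are bounded by $C/\delta$, with $C=C(G,E)$. Doob's inequality for $M_t/M_r$, $t\ge r$, yields
\[
\Pb\Big[\sup_{r\le t\le(r+\delta)\wedge T}|\<\pi^N_t-\pi^N_r,G\>|\ge a\Big]
\le2\exp\big\{-N\big(a\delta^{-1/2}-C-o(1)\big)\big\}.
\]
Metrize $\mc M$ by $\sum_j2^{-j}|\<m-m',G_j\>|$, where the $G_j\in C_c^\infty(\Lambda)$ are bounded by one and span a dense subspace of $L^2(\Lambda)$. The Skorohod modulus $w'_\delta$ is at most the ordinary modulus of continuity at $2\delta$. A union bound over $r\in\delta\mathbb Z\cap[0,T]$ and finitely many $j$ therefore gives
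\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\Pb[w'_\delta(\pi^N)>a]=-\infty .
\]
For each fixed $N$, also $w'_\delta(\pi^N)\to0$ as $\delta\to0$. We may assume $L\ge1$, and choose $\delta_k>0$ with $\Pb[w'_{\delta_k}(\pi^N)>1/k]\le e^{-NkL}$ for all $N,k\ge1$. Since $\mc M$ is compact, a subset of $\mc D$ on which $w'_\delta\to0$ uniformly is relatively compact \cite[Section 4.1]{KL}. Take for $\mc K_L$ the closure of $\bigcap_k\{w'_{\delta_k}\le1/k\}\times\mc W$.
\end{proof}

\subsection{Dirichlet form estimate}

\begin{lemma}\label{basic}
There is a constant $K$, depending only on $T$, $\rho_\pm$ and an upper bound for $\sup|E|$, with the following property. For all large $N$, and all functions $a_x(t,\eta)$ that are continuous in $t$ and satisfy $a_x(t,\eta^{x,x+1})=a_x(t,\eta)$,
\[
\Es\Big[\exp\int_0^T\sum_{x=-N}^{N-1}\big(Na_xd_x-a_x^2d_x^2\big)(t,\eta_t)\,dt\Big]\le e^{KN}.
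\]
\end{lemma}

\begin{proof}
Take $N$ so large that the $o(1)$ in \eqref{field} is at most one. All constants below then depend only on $\rho_\pm$ and the bound for $\sup|E|$. Let $V_t$ be the sum in the statement, and put
\[
F_t(\eta)=\Es\Big[\exp\int_t^TV_\tau(\eta_\tau)\,d\tau\,\Big|\,\eta_t=\eta\Big]>0 .
\]
Let $\nu$ be the product Bernoulli measure with densities $\theta(x/N)$. By the Feynman--Kac formula, $F_T=1$ and
\begin{equation}\label{FK}
-\frac12\frac d{dt}\|F_t\|^2_{L^2(\nu)}=\int F_t\,(N^2\mc L_N+V_t)F_t\,d\nu .
\end{equation}
The flips at $\pm N$ are reversible for $\nu$, so their contribution is nonpositive. The rest is a sum over bonds $x$ and over pairs $\eta$, $\eta'=\eta^{x,x+1}$ with $d_x(\eta)=1$. For one such pair let $c,c'$ be the two rates, let $a$ be the common value of $a_x$, and set
\[
p=F_t(\eta)\sqrt{\nu(\eta)},\qquad q=F_t(\eta')\sqrt{\nu(\eta')},\qquad r=\sqrt{\nu(\eta)/\nu(\eta')} .
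\]
The pair contributes
\begin{equation}\label{pair}
N^2\big\{(cr+c'/r)pq-cp^2-c'q^2\big\}+Na(p^2-q^2)-a^2(p^2+q^2).
\end{equation}
Each of $c,c',r$ is $1+O(1/N)$, and the expression in braces equals
\[
-(p-q)(cp-c'q)+(r-1)(c-c'/r)\,pq .
\]
With $Y=N(p-q)$ and $Z=p+q$, the quantity \eqref{pair} is therefore at most
\[
-Y^2+C|Y|Z+CZ^2+aYZ-\tfrac12a^2Z^2\le(C+\tfrac12C^2)Z^2\le C'(p^2+q^2).
\]
Summing over pairs and over the $2N$ bonds, we bound \eqref{FK} by $2C'N\|F_t\|^2_{L^2(\nu)}$. Hence $\|F_0\|_{L^2(\nu)}\le e^{2C'NT}$. Finally $F_0(\eta)\le\nu(\eta)^{-1/2}\|F_0\|_{L^2(\nu)}$ and $\nu(\eta)\ge e^{-C''N}$ for every $\eta$.
\end{proof}

\subsection{Replacement and energy estimates}\label{sslocal}
For $\xi\in\mc X$ define the local decay rate
\[
R(\xi)=\sup_{U\ni\xi,\ U\text{ open}}\Big\{-\limsup_{N\to\infty}\frac1N\log\Pb[X^N\in U]\Big\}\in[0,\infty].
\]

\begin{lemma}\label{local}
The function $R$ has compact level sets, and for closed $\mc F\subset\mc X$
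\begin{equation}\label{ubR}
\limsup_{N\to\infty}\frac1N\log\Pb[X^N\in\mc F]\le-\inf_{\mc F}R .
\end{equation}
If $\Phi:\mc X\to\R$ is continuous and $\Es\,e^{N\Phi(X^N)}\le e^{o(N)}$, then $\Phi\le R$.
\end{lemma}

\begin{proof}
By definition $\{R>L\}$ is open, and it contains the complement of $\mc K_{L+1}$. So $\{R\le L\}$ is compact. If $0<L<\inf_{\mc F}R$, cover $\mc F\cap\mc K_L$ by finitely many open sets of probability at most $e^{-NL}$ for large $N$. This gives \eqref{ubR}. For the last claim apply Chebyshev's inequality on the open sets $\{\Phi>\Phi(\xi)-\delta\}$, $\delta>0$.
\end{proof}

\begin{proposition}\label{main}
If $R(\pi,s)<\infty$, then $s=\sigma(\pi)$, $\mc Q(\pi)\le2K+2R(\pi,s)$, and
\begin{equation}\label{JR}
\ell_G(\pi,\pi_0)-\big\lla\sigma(\pi),E[\pi]\nabla G+\tfrac12(\nabla G)^2\big\rra\le R(\pi,s)
\quad\text{for all }G\in C^{1,2}_0 .
\end{equation}
\end{proposition}

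\begin{proof}
We use the last claim of Lemma \ref{local} three times. In each case $\Phi$ is continuous by \eqref{cont}.

\emph{Replacement.} Let $G\in C_c^\infty$, let $\ve$ be smaller than the distance from its support to $\{u=\pm1\}$, and let $k=\lfloor\ve N\rfloor$. Put
\[
a_z(t,\eta)=\frac1N\sum_{z-k<x<z}G_t\Big(\frac xN\Big)(1-2\eta(x))\,\frac{x+k-z}k ,
\]
where terms with $x\notin\Lambda_N$ are zero. This function does not depend on $\eta(z)$ or $\eta(z+1)$, and $|a_z|\le\ve\sup|G|$. We have the two identities
\begin{gather*}
\sum_{x<z<x+k}\frac{x+k-z}k\,d_z=\eta(x+1)-\frac1k\sum_{y=x+1}^{x+k}\eta(y),\\
(1-2\eta(x))\,\eta(x+1)=d_x^2-\eta(x).
\end{gather*}
They give
\[
\sum_za_zd_z=\big\<s^N-\pi^N-(1-2\pi^N)(\pi^N)^\ve,G_t\big\>+o(1).
\]
Also $\sum_za_z^2d_z^2\le2N\ve^2\sup|G|^2$. By Lemmas \ref{basic} and \ref{local},
\[
\lla s-\pi-(1-2\pi)\pi^\ve,G\rra-2T\ve^2\sup|G|^2-K\le R(\pi,s).
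\]
Letting $\ve\to0$ we get $\lla s-\sigma(\pi),G\rra\le K+R(\pi,s)$. This holds for all $G$ in the linear space $C_c^\infty$, so $s=\sigma(\pi)$.

\emph{Energy.} Take $a_x=\frac12G_t(x/N)$ with $G\in C_c^\infty$. Then
\[
\sum_xa_xd_x=\tfrac12\<\pi^N,\nabla G_t\>+o(1),\qquad
\sum_xa_x^2d_x^2=\tfrac N4\<s^N,G_t^2\>+o(N).
\]
Hence $\frac12\lla\pi,\nabla G\rra-\frac14\lla s,G^2\rra-K\le R(\pi,s)$. Since $s=\sigma(\pi)$, this is the bound on $\mc Q$.

\emph{The equation.} By Lemma \ref{mart} and $\Es M_T=1$, we may take
\[
\Phi(\pi,s)=\ell_G(\pi,\pi_0)-\big\lla s,E[\pi]\nabla G+\tfrac12(\nabla G)^2\big\rra .
\]
This gives \eqref{JR}.
\end{proof}

\section{Hydrodynamic and hydrostatic limits}\label{sec4}

Only the next proposition is needed for the large deviations.

\begin{proposition}\label{lln}
For a dynamics with field $E$ and arbitrary initial laws, the laws of $X^N$ are tight. Every limit point is concentrated on pairs $(\rho,\sigma(\rho))$ such that $\|\nabla\rho\|^2\le2K$ and $\rho$ is driven by $\sigma(\rho)E[\rho]$ from $\rho_0$.
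\end{proposition}

\begin{proof}
Tightness follows from Lemma \ref{tight}. A point where $R>0$ has an open neighbourhood whose probability tends to zero, so it lies outside the support of every limit point. If $R(\rho,s)=0$, Proposition \ref{main} and \eqref{H1} give $s=\sigma(\rho)$ and $\|\nabla\rho\|^2\le2K$. Replacing $G$ by $\lambda G$ in \eqref{JR} and letting $\lambda\to0$ from both sides gives \eqref{driven} with $w=\sigma(\rho)E[\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-hd}]
Apply Proposition \ref{lln} with $E=b$. If $\pi^N_0\to\gamma$ in probability, the limit paths have $\rho_0=\gamma$. The weak solution with this datum is unique by Lemma \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-hs}]
Every $\gamma\in\mc M$ is the limit in probability of $\pi^N$ under suitable product measures. So \eqref{hyd} has a unique weak solution $S_t\gamma$ for every $\gamma$ and on every time interval. The description of solutions in Lemma \ref{lin} is preserved by restriction and by time shifts, hence $S_t$ is a semigroup on $\mc M$.

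Let $\beta<\beta_0$. By Lemma \ref{L2}, $S_t$ has Lipschitz constant $e^{-ct}$, $c>0$, for the $L^2$ distance, in which $\mc M$ is complete. Thus $S_1$ has a unique fixed point $\bar\rho$. As $S_t$ commutes with $S_1$, it fixes $\bar\rho$ too. So $\bar\rho$ is the unique stationary solution.

Let $\mu$ be a limit point of the laws of $\pi^N$ under $\mu_N^{stat}$, and fix $T$. Along a further subsequence the stationary path laws converge. Under the limit, $\rho_T$ has law $\mu$, and $\rho_T=S_T\rho_0$ by Theorem \ref{th-hd}. Hence $\mu$ is concentrated on $\{m:\|m-\bar\rho\|_2\le\sqrt2\,e^{-cT}\}$. As $T$ is arbitrary, $\mu=\delta_{\bar\rho}$.
\end{proof}

\section{Large deviations}\label{sec5}

Fix $\gamma\in\mc M$ and configurations $\eta^N$ associated to it. Write $\Pb=\Pb^{\beta,N}_{\eta^N}$, $I=I^\beta_T(\cdot|\gamma)$ and $\hat I=\hat I_T^\beta(\cdot|\gamma)$.

\subsection{Upper bound}
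Let $R$ be the local decay rate under $\Pb$, and put $\bar R(\pi)=R(\pi,\sigma(\pi))$. Since $\pi_0^N\to\gamma$ deterministically, $R(\pi,s)=\infty$ if $\pi_0\ne\gamma$. Proposition \ref{main}, with $E=b$, then shows that
\begin{equation}\label{chain}
\hat I\le I\le\bar R .
\end{equation}
It also shows that $R(\pi,s)=\infty$ unless $s=\sigma(\pi)$. Hence $\{\bar R\le L\}$ is the projection of $\{R\le L\}$ on $\mc D$, and is compact. Moreover \eqref{ubR} with $\mc F=\mc C\times\mc W$ gives, for closed $\mc C\subset\mc D$,
\begin{equation}\label{ub}
\limsup_{N\to\infty}\frac1N\log\Pb[\pi^N\in\mc C]\le-\inf_{\mc C}\bar R\le-\inf_{\mc C}I .
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{lower}
If $\mc O\subset\mc D$ is open and $\pi\in\mc O$, then
\[
\liminf_{N\to\infty}\frac1N\log\Pb[\pi^N\in\mc O]\ge-\hat I(\pi).
\]
\end{proposition}

\begin{proof}
We may assume $\hat I(\pi)<\infty$.

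\emph{Step 1: the control.} Optimizing over multiples of $G$ in the definition of $\hat I$ gives
\[
|\ell_G^\beta(\pi,\gamma)|^2\le2\hat I(\pi)\,\big\|\sqrt{\sigma(\pi)}\,\nabla G\big\|^2 .
\]
By the Hahn--Banach and Riesz theorems there is $h\in L^2(\Omega)$ with $\frac12\|h\|^2\le\hat I(\pi)$ and $\ell^\beta_G(\pi,\gamma)=\lla\sqrt{\sigma(\pi)}\,h,\nabla G\rra$ for all $G\in C_0^{1,2}$. In other words, $\pi$ is driven from $\gamma$ by
\[
w=\sigma(\pi)\bar b+\sqrt{\sigma(\pi)}\,h,\qquad\bar b:=b[\pi].
\]
By Lemma \ref{lin}, $\pi$ is continuous in time, so $\bar b$ is continuous on $[0,T]\times[-1,1]$.

\emph{Step 2: the tilt.} Let $0<\kappa<1$, and choose $h_\kappa$ continuous on $[0,T]\times[-1,1]$ with $\|h_\kappa-h\|\le\kappa$. Consider the field
\begin{equation}\label{tilt}
E(t,u,m)=\bar b(t,u)+\frac{h_\kappa(t,u)}{\sqrt{\sigma(m^\ve(u))+\kappa}}\;.
\end{equation}
It is bounded uniformly in $\ve$, so the constant $K$ of Lemma \ref{basic} can be taken independent of $\ve$. The function $r\mapsto(\sigma(r)+\kappa)^{-1/2}$ is Lipschitz on $[0,1]$. By \eqref{moll} we can therefore fix $\ve$ so small that, for every $\rho\in\mc D$ with $\|\nabla\rho\|^2\le2K$, replacing $\rho^\ve$ by $\rho$ changes $E[\rho]$ by at most $\kappa$ in $L^2(\Omega)$. For such $\rho$,
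\begin{equation}\label{eff}
\sqrt{\sigma(\rho)}\,\big(E[\rho]-\bar b\big)=\vartheta h+e,\qquad
\vartheta=\sqrt{\frac{\sigma(\rho)}{\sigma(\rho)+\kappa}}\le1,\qquad\|e\|\le2\kappa .
\end{equation}

Let $\widetilde\Pb$ be the law of a dynamics with field $E$ started from $\eta^N$. Let $\mc Z_\kappa$ be the set of paths $\rho$ with $\|\nabla\rho\|^2\le2K$ that are driven by $\sigma(\rho)E[\rho]$ from $\gamma$. By Proposition \ref{lln}, the laws of $X^N$ under $\widetilde\Pb$ are tight, and their limit points are concentrated on the pairs $(\rho,\sigma(\rho))$ with $\rho\in\mc Z_\kappa$.

\emph{Step 3: the tilted system follows $\pi$.} Let $\rho\in\mc Z_\kappa$ and $w'=\sigma(\rho)E[\rho]$. By \eqref{eff},
\[
w'-w=\big(\sigma(\rho)-\sigma(\pi)\big)\bar b+\big(\sqrt{\sigma(\rho)}-\sqrt{\sigma(\pi)}\big)h
-(1-\vartheta)\sqrt{\sigma(\rho)}\,h+\sqrt{\sigma(\rho)}\,e .
\]
The first two differences are at most $2|\rho-\pi|^{1/2}$ in absolute value, and $(1-\vartheta)\sqrt{\sigma(\rho)}\le\sqrt\kappa$. Thus
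\[
|w'-w|\le A\,(|\rho-\pi|+\kappa)^{1/2},\qquad A=2|\bar b|+3|h|+|e|/\sqrt\kappa .
\]
The norm $\|A\|$ is at most $A_0=2\|\bar b\|+3\|h\|+2$, which depends neither on $\kappa$ nor on $\rho$. Lemma \ref{stab} gives
\begin{equation}\label{close}
\sup_{t\le T}\|\rho_t-\pi_t\|_1\le\omega(\kappa):=2\sqrt\kappa+\frac{A_0^2}{2\log(1/\kappa)}\;.
\end{equation}
Since $\omega(\kappa)\to0$, we have $\mc Z_\kappa\subset\mc O$ for all small $\kappa$. For such $\kappa$, $\widetilde\Pb[\pi^N\in\mc O]\to1$.

\emph{Step 4: the cost.} Let $\tilde c_x$ and $c_x$ be the exchange rates under $\widetilde\Pb$ and $\Pb$. The boundary rates agree. By Girsanov's formula, $\log(d\widetilde\Pb/d\Pb)$ is the sum of $\log(\tilde c_x/c_x)$ over the exchanges that occur, minus $N^2\int_0^T\sum_x(\tilde c_x-c_x)\,dt$. So the relative entropy is
\[
H(\widetilde\Pb|\Pb)=N^2\,\widetilde\Es\int_0^T\sum_x\Big(\tilde c_x\log\frac{\tilde c_x}{c_x}-\tilde c_x+c_x\Big)dt .
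\]
Each summand is $\frac12(\tilde c_x-c_x)^2+O(N^{-3})$. By \eqref{field},
\[
\frac1NH(\widetilde\Pb|\Pb)=\frac12\,\widetilde\Es\,\big\lla s^N,(E[\pi^N]-b[\pi^N])^2\big\rra+o(1).
\]
The random variable on the right is a bounded continuous function of $X^N$. Therefore
\begin{align*}
\limsup_{N\to\infty}\frac1NH(\widetilde\Pb|\Pb)
&\le\frac12\sup_{\rho\in\mc Z_\kappa}\big\|\sqrt{\sigma(\rho)}\,(E[\rho]-b[\rho])\big\|^2\\
&\le\frac12\big(\|h\|+2\kappa+C\omega(\kappa)\big)^2 .
\end{align*}
In the second line we used \eqref{eff} and the bound $|\bar b-b[\rho]|\le\beta B\,\omega(\kappa)$, which follows from \eqref{close}. The constant $C$ does not depend on $\kappa$.

For every event $\Gamma$, the entropy inequality gives
\[
\widetilde\Pb[\Gamma]\,\log\frac1{\Pb[\Gamma]}\le H(\widetilde\Pb|\Pb)+\log2 .
\]
Take $\Gamma=\{\pi^N\in\mc O\}$, let $N\to\infty$ and then $\kappa\to0$. Since $\frac12\|h\|^2\le\hat I(\pi)$, the proposition follows.
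\end{proof}

\subsection{Properties of the rate function}

\begin{proof}[End of the proof of Theorem \ref{th-ld}]
The two bounds are \eqref{ub} and Proposition \ref{lower}, since $\hat I\le I$. Applied to a closed ball $\mc C$ centred at $\pi$ and to its interior, they give $\inf_{\mc C}\bar R\le\hat I(\pi)$. The function $\bar R$ has compact level sets and is thus lower semicontinuous. Shrinking the ball yields $\bar R(\pi)\le\hat I(\pi)$. With \eqref{chain} we conclude that $\hat I=I=\bar R$. In particular $I$ is lower semicontinuous and has compact level sets.
\end{proof}

\section{Appendix}

We use J.-L. Lions' theorem for the linear heat equation \cite[Theorem 10.9]{Br}. For $z_0\in L^2(\Lambda)$ and $w\in L^2(\Omega)$, it provides a unique $z$ with initial value $z_0$ such that
\begin{equation}\label{var}
\begin{gathered}
z\in C([0,T],L^2(\Lambda))\cap L^2(0,T;H_0^1(\Lambda)),\\
\partial_tz=\Delta z-\nabla w\quad\text{in }L^2(0,T;H^{-1}(\Lambda)).
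\end{gathered}
\end{equation}

\begin{lemma}\label{lin}
A path $\rho\in\mc D$ is driven by $w\in L^2(\Omega)$ from $\gamma$ if and only if $\rho_0=\gamma$ and $z=\rho-\theta$ satisfies \eqref{var}.
\end{lemma}

\begin{proof}
Let $z$ solve \eqref{var} with $z_0=\gamma-\theta$. Integration by parts shows that $\ell_G(\theta,\theta)=0$ and that $\theta+z$ satisfies \eqref{driven}. This proves one implication.

Conversely, let $\rho$ satisfy \eqref{driven} and put $y=\rho-\theta-z$. Then $\<y_T,G_T\>=\lla y,\partial_tG+\Delta G\rra$ for all $G\in C^{1,2}_0$. Let $\psi$ be a Dirichlet eigenfunction, $\Delta\psi=-\lambda\psi$, and take $G_t=f(t)e^{\lambda t}\psi$ with $f\in C^1([0,T])$. For $Y(t)=e^{\lambda t}\<y_t,\psi\>$ we get $f(T)Y(T)=\int_0^Tf'Y\,dt$. The choices with $f(T)=0$ give $Y=0$ almost everywhere, hence on $[0,T)$ by right continuity. The choice $f=1$ gives $Y(T)=0$. The eigenfunctions form a basis, so $y_t=0$ for every $t$.
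\end{proof}

Let $\rho,\rho'\in\mc D$ be driven by $w,w'$, and put $v=\rho-\rho'$. By Lemma \ref{lin}, $v$ satisfies \eqref{var} with $w-w'$ in place of $w$. If $\varphi\in C^2(\R)$ has $\varphi'(0)=0$ and $\varphi''$ bounded, then
\begin{equation}\label{ito}
\int_\Lambda\varphi(v_t)\,du-\int_\Lambda\varphi(v_0)\,du
=\int_0^t\big\<\varphi''(v_r)\nabla v_r,\;w_r-w'_r-\nabla v_r\big\>\,dr .
\end{equation}
This is the usual chain rule. It is obtained by mollifying $v$ in time, since $v\mapsto\varphi'(v)$ is continuous on $L^2(0,T;H^1_0(\Lambda))$.

\begin{lemma}\label{stab}
Let $\rho,\rho'$ be driven by $w,w'$ from the same $\gamma$. Suppose that $|w-w'|\le A\,(|\rho-\rho'|+\kappa)^{1/2}$, with $A\in L^2(\Omega)$ and $0<\kappa<1$. Then
\[
\sup_{t\le T}\|\rho_t-\rho'_t\|_1\le2\sqrt\kappa+\frac{\|A\|^2}{2\log(1/\kappa)}\;.
\]
\end{lemma}

\begin{proof}
Define $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and $\varphi''(r)=1/(|r|+\kappa)$. By \eqref{ito} and the inequality $x(y-x)\le y^2/4$,
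\[
\int_\Lambda\varphi(v_t)\,du\le\frac14\big\lla\varphi''(v),(w-w')^2\big\rra\le\frac14\|A\|^2 .
\]
The function $\varphi$ is even and nonnegative, and $\varphi'(r)=\log(1+r/\kappa)\ge\frac12\log(1/\kappa)$ for $r\ge\sqrt\kappa$. Hence $|r|\le\sqrt\kappa+2\varphi(r)/\log(1/\kappa)$ for all $r$. Put $r=v_t(u)$ and integrate over $\Lambda$.
\end{proof}

\begin{lemma}\label{L2}
Any two weak solutions $\rho,\rho'$ of \eqref{hyd}, with data $\gamma,\gamma'$, satisfy
\[
\|\rho_t-\rho'_t\|_2^2\le e^{-(1-9\beta^2B^2)t}\,\|\gamma-\gamma'\|_2^2 .
\]
\end{lemma}

\begin{proof}
We have $|b|\le\beta B$ and $\|b(\cdot,m)-b(\cdot,m')\|_2\le\beta B\|m-m'\|_2$. Also $\sigma\le1/2$ and $|\sigma'|\le2$ on $[0,1]$. So $w=\sigma(\rho)b[\rho]$ and $w'=\sigma(\rho')b[\rho']$ satisfy $\|w_t-w'_t\|_2\le3\beta B\|v_t\|_2$. Formula \eqref{ito} with $\varphi(r)=r^2$ gives, for almost every $t$,
\[
\frac d{dt}\|v_t\|_2^2\le\|w_t-w_t'\|_2^2-\|\nabla v_t\|_2^2\le(9\beta^2B^2-1)\|v_t\|_2^2 ,
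\]
by Poincar\'e's inequality $\|v_t\|_2\le\|\nabla v_t\|_2$ in $H^1_0(\Lambda)$. Gronwall's lemma completes the proof.
\end{proof}

\end{document}
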